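\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\ra{\rightarrow}
\newcommand\ssm{\smallsetminus}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\cM{{\mathcal M}}
\newcommand\wM{\wt{\mathcal M}}
\newcommand\out{\mathrm{Out}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Curves of compact type and their monodromy:\\ a short proof of rigidity and extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
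\maketitle

\begin{abstract}
Boggi showed that, in characteristic zero, a family of pointed stable curves of compact type with finite
monodromy can vary only in its rational components. The first section gives a direct proof. The theorems of
Liouville and Torelli keep the components of positive genus fixed, and one identity in the second exterior
power of homology keeps their special points fixed. No structure theorem for fundamental groups of moduli
stacks is needed.

The second section deduces Boggi's criterion for extending such a family over a normal base, with the
N\'eron--Ogg--Shafarevich criterion in place of Grothendieck's extension theorem for abelian schemes. One
clause of the original statement, the normality of the modified base, can fail over schemes which are not
Nagata. We give an example, and we prove the clause in every case in which it is true.
\end{abstract}

\section{Rigidity of families with finite monodromy}

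Grothendieck proved in \cite{Gr} that, in characteristic zero, a polarized abelian scheme over a connected
variety can be recovered from one fibre and the monodromy on its Tate module. In particular, it is constant when
the monodromy is trivial. For smooth pointed curves, the latter statement is part of Stix's work \cite{St}. For stable curves of
compact type, where the rational components have to be excepted, it is Theorem~1.10 of Boggi's paper \cite{B1}, and
it is the main ingredient of his extension criterion, Theorem~2.7. These are the two results we reprove. The theorems
on smooth curves in \cite{B1} play no role here.

Boggi derives rigidity from Grothendieck's theorem by induction on the number of marked points. He needs
two theorems of \cite{B2}, which describe the effect of the forgetful and clutching morphisms on the fundamental groups of
moduli stacks. We replace all of this with the classical argument on bounded period maps and with
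Lemma~\ref{push}. Formula $(\ast)$ in that lemma is essentially the known value of Johnson's homomorphism \cite{J} on
disc-pushing maps (see \cite[\S 6.4]{Ch} for subsurfaces), and we prove it on the spot. The point is that this
formula is all that one has to know about the monodromy.

Fix a prime $\ell$ and integers $g,n\geq 0$ with $2g-2+n>0$. We write $\cM_{g,n}\subset\wM_{g,n}$ for the moduli
stacks over $\Q$ of smooth curves and of stable curves of compact type, and $\wt{M}\subset\ol{M}$ for the coarse
spaces of curves of compact type and of all stable curves. We use freely the basic facts of \cite{DM} and \cite{Kn}:
stable reduction holds, $\ol{M}$ is projective, and the scheme of isomorphisms between two stable pointed curves is
finite over the base.

Let $\Sigma$ be a surface of genus $g$ with $n$ punctures, $\Pi$ the pro-$\ell$ completion of its fundamental group, and
$H$ the first homology group of the closed surface with coefficients in $\Z_\ell$. Put
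$$W^2:=\ker(\Pi\ra H),\qquad W^3:=[\Pi,W^2].$$
Thus $W^2/W^3$ is central in $\Pi/W^3$. The usual presentation of $\Pi$, with the single relation
$\prod[a_i,b_i]\prod t_i=1$, gives
$$W^2/W^3=E\big/\Z_\ell\,(\omega+t_1+\dots+t_n),\qquad\mbox{where}\quad
E:=\Lambda^2H\oplus\Z_\ell t_1\oplus\dots\oplus\Z_\ell t_n.$$
Here $\omega=\sum a_i\wedge b_i$, and the class of a commutator $[x,y]$ is $x\wedge y$.

The Dehn twist about a separating circle $c$ fixes the fundamental group of one side of $c$ and conjugates that of the
other side by $c\in W^2$. So it acts trivially on $\Pi/W^3$. These twists are the local monodromies along the divisor
$\wM_{g,n}\ssm\cM_{g,n}$. By purity of the branch locus, the outer action of $\pi_1(\cM_{g,n})$ therefore descends to a
representation of the algebraic fundamental group
$$\rho:\pi_1(\wM_{g,n})\ra\out(\Pi/W^3).$$
Its image is the group called $\pi_1^{(\ell)}(\wM_{g,n})$ in \cite{B1}. The induced action on $H$ is the action on the Tate
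module of the Jacobian. For a family over a connected base $S$, we denote by $\rho_S$ the pull-back of $\rho$ to
$\pi_1(S)$. Base points are omitted throughout.

Let $G:=\GL_{2g}(\Z/\ell^2)$, and let $N\ra\wM_{g,n}$ be the $G$-torsor of bases of the $\ell^2$-torsion of the
Jacobian. Its monodromy is a quotient of $\rho$. We recall why {\it $N$ is a scheme, finite over $\wt{M}$}.
By Serre's lemma, an automorphism of a pointed curve of compact type which fixes such a basis is trivial on the Jacobian.
It then preserves every component which has positive genus or carries a marking. These include the leaves of the dual
tree, so it preserves all components and all special points (nodes and markings), and hence it is the identity on each
component. Thus $N$ is an algebraic space, proper and quasi-finite over $\wt{M}$, which gives the assertion.

For a stable pointed curve $D$ of compact type over an algebraically closed field, let $D^\flat$ be the result of
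contracting all its rational components. We regard $D^\flat$ as the following data: the components of positive genus, their special
points, and the partition of these points and of the $n$ markings according to their images under the contraction. To get
$D$ back, one inserts a stable $r$-pointed curve of genus zero for each block of the partition with $r\geq 3$ elements.

\begin{definition}\label{linear}
Let $S$ be locally of finite type over a field $k$. A stable pointed curve of compact type $C\ra S$ is {\it linear} if the
isomorphism class of $C_s^\flat$ is constant as $s$ runs through the $\ol{k}$-points of any connected component of
$S_{\ol{k}}$. A curve $D$ is {\it linearly rigid} if its rational components are pairwise disjoint and have three special
points each.
\end{definition}

Both notions come from \cite[Definition~1.9]{B1}; the first one spells out the requirement, made there, that only the rational
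components contribute moduli. Note that $D$ is linearly rigid exactly when all blocks have at most three elements.
Since a three-pointed rational curve has no moduli, {\it a linearly rigid curve $D$ is the only curve with contraction
$D^\flat$}.

Any two $\ol{k}$-points of a connected component of $S_{\ol{k}}$ are joined by a chain of images of smooth connected
curves, so linearity can be tested on such curves. Both theorems of the paper thus rest on the next statement.

\begin{proposition}\label{curve}
Let $B$ be a smooth connected curve over an algebraically closed field of characteristic zero, and let $C\ra B$ be a stable
$n$-pointed curve of genus $g$ and of compact type. If $\rho_B$ has finite image, then $C\ra B$ is linear.
\end{proposition}

\begin{proof}
We are free to replace $B$ by a finite, possibly ramified, cover. So we may assume that $\rho_B$ is trivial and that, over a
dense open subset $B^\circ$, the curve $C$ is glued from smooth pointed curves according to a fixed tree.

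It suffices to show that each pointed piece of positive genus has constant moduli. Indeed, these pieces then become
constant after a further finite cover, and so extend over $B$. The pieces of genus zero extend to stable curves over $B$,
because $\ol{\cM}_{0,r}$ is a projective scheme. Glueing the extensions yields a stable curve which agrees with $C$
over $B^\circ$, hence over $B$, and which is visibly linear.

The data are defined over the algebraic closure of a finitely generated field. An extension of algebraically closed
fields affects neither the image of the monodromy nor the constancy of moduli, so we may work over $\C$.

Consider a piece ${\mathcal X}\ra B^\circ$ of genus $h\geq 1$, with special sections $p_1,\dots,p_m$. The local system
$H_1({\mathcal X}_b,\Z)$ is trivial, since it embeds in $H$. The periods of ${\mathcal X}$ therefore define a holomorphic
map from $B^\circ$ to the Siegel half-space, which is isomorphic to a bounded domain. A bounded holomorphic function
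on $B^\circ$ extends to the smooth compactification and is constant. By Torelli's theorem, all fibres of ${\mathcal X}$ are
isomorphic to one curve $X$.

After a finite cover, we then have ${\mathcal X}=X\times B^\circ$, and the sections are maps $p_j:B^\circ\ra X$.
If $h=1$, then $m\geq 1$ by stability, and we trivialize the elliptic curve $({\mathcal X},p_1)$, so that $p_1$ is constant.
Shrinking $B^\circ$, we may also assume that some point $q\in X$ is missed by all the $p_j$.

\begin{lemma}\label{push}
For every loop $\gamma$ in $B^\circ$, the loops $\gamma_j:=p_j\circ\gamma$ are null-homologous in $X$.
\end{lemma}

\begin{proof}
Open up the nodes of the fibres along $\gamma$. This is possible because the smoothing parameters of a node form a complex
line bundle, which is trivial over a circle. We obtain a loop in $\cM_{g,n}$, homotopic in $\wM_{g,n}$ to the one defined by
$\gamma$. Since the dual graph is a tree, its punctured fibre decomposes as
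$$\Sigma=X^*\cup\Sigma_1\cup\dots\cup\Sigma_m.$$
Here $X^*$ is $X$ with small discs about the points $\gamma_j(0)$ removed, the $\Sigma_j$ are disjoint, and $\Sigma_j$ is
attached along the boundary $c_j$ of the $j$-th disc. If $p_j$ is a marking, then $\Sigma_j$ is a punctured disc. The
monodromy is a homeomorphism $\phi$ of $\Sigma$ which on $X^*$ is the end of an isotopy $\phi_t$ of $X$. This isotopy
starts at the identity, fixes $q$, and drags the $j$-th disc along $\gamma_j$.

Accordingly, $H=H_X\oplus H_{\Sigma_1}\oplus\dots\oplus H_{\Sigma_m}$ and $\omega=\omega_X+\sum\omega_j$. The class of $c_j$ in
$W^2/W^3$ is represented by
$$z_j:=\omega_j+\sum_{i\in\Sigma_j}t_i\ \in\ E_j:=\Lambda^2H_{\Sigma_j}\oplus\bigoplus_{i\in\Sigma_j}\Z_\ell t_i,$$
where $i$ runs over the punctures of $\Sigma_j$. By stability, $\Sigma_j$ has a handle or a puncture, so $z_j\neq 0$ in the
free module $E_j$. The relation which defines $W^2/W^3$ is $\omega_X+\sum z_j$.

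Let $x$ be a loop in $X^*$, based at $q$ and in general position with respect to the $\gamma_j$. Follow the class of
$\phi_t^{-1}\circ x$ in $\pi_1(X\ssm\{\gamma_1(0),\dots,\gamma_m(0)\},q)=\pi_1(X^*,q)$. It changes only when some
$\gamma_j(t)$ crosses $x$, and it is then multiplied by a conjugate of $c_j^{\pm1}$, according to the sign of the crossing.
Now $c_j$ is central in $\Pi/W^3$. With the appropriate sign convention for intersection numbers, we get
$$\phi^{-1}(x)\,x^{-1}=\sum_j(\gamma_j\cdot x)\,z_j\quad\mbox{in }W^2/W^3.\eqno(\ast)$$

As $\rho_B$ is trivial, $\phi^{-1}$ acts on $\Pi/W^3$ as conjugation by some element. If $u\in H$ is the class of this element, the
left side of $(\ast)$ equals $u\wedge x$. Hence, for some $\lambda\in\Z_\ell$ depending on $x$, we have in $E$
$$u\wedge x=\lambda\,\omega_X+\sum_j(\lambda+\gamma_j\cdot x)\,z_j.$$
Since $x\in H_X$, the left side has no component in the summand $E_j$. It follows that
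$$\gamma_j\cdot x=-\lambda\quad\mbox{for all }j,\qquad\mbox{and}\qquad u\wedge x=\lambda\,\omega_X.$$
If $h=1$, then $\lambda=0$ because $\gamma_1$ is constant. If $h\geq 2$, then $\lambda=0$ because $u\wedge x$ has square
zero in $\Lambda^4H$ and $\omega_X$ does not. So $\gamma_j\cdot x=0$ for all $x$, and the lemma follows from
Poincar\'e duality on $X$.
\end{proof}

A non-constant morphism $B^\circ\ra X$ is surjective on rational first homology, and $H_1(X,\Q)\neq 0$. By the lemma,
every $p_j$ is therefore constant.
\end{proof}

We call a family over $S$ {\it trivial} if it is pulled back from a finite extension of the ground field $k$ (which is $k$ itself
when $S$ is geometrically connected), and {\it isotrivial} if it becomes trivial on a finite \'etale cover. Here is
Theorem~1.10 of \cite{B1}.

\begin{theorem}[Boggi]\label{rigidity}
Let $k$ be a field of characteristic zero, $S$ a reduced and connected Deligne--Mumford stack locally of finite type over
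$k$, and $C\ra S$ a stable $n$-pointed curve of genus $g$ and of compact type. Suppose that $\rho_S$ has finite image.
Then $C\ra S$ is linear. If, in addition, one geometric fibre is linearly rigid, then the family is isotrivial, and it is trivial when
$\rho_S$ is trivial.
\end{theorem}

\begin{proof}
Linearity follows from Proposition~\ref{curve}. For the rest, we pass to a connected finite \'etale cover and assume that
$\rho_S$ is trivial. The classifying morphism then lifts to $S\ra N_k$.

Choose a connected component $S_0$ of $S_{\ol{k}}$; it surjects onto $S$. Linear rigidity depends only on the topological
type of a curve, and the locus with a given type is locally closed. So some $\ol{k}$-point of $S_0$ has a linearly rigid
fibre. By linearity, the fibres over all $\ol{k}$-points of $S_0$ are isomorphic. As $N$ is finite over $\wt{M}$, the image
of $S$ in $N_k$ is a finite set of closed points. Being connected and reduced, $S$ maps to $N_k$ through the spectrum of
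the residue field of one of them.
\end{proof}

\begin{corollary}
If $S$ is as above and simply connected, every stable pointed curve of compact type over $S$ is linear, and it is trivial as soon
as it has a linearly rigid fibre.\qed
\end{corollary}

\section{Extension over a normal base}

Let $U$ be a dense open subscheme of a normal scheme $S$. When $S$ is excellent, Stix \cite{St} proved that a smooth
pointed hyperbolic curve over $U$ extends to $S$ as soon as its monodromy does. His method, which goes back to
Moret-Bailly \cite{MB}, is to take the closure of the graph of the classifying map, to keep it away from the boundary by a
criterion of good reduction, and to contract its fibres by rigidity. Boggi adapts this plan to curves of compact type. For the
second step he invokes the theorem of \cite{Gr} on the extension of abelian schemes over normal bases of any dimension. We
follow the same plan, but, like Stix, we carry out that step over discrete valuation rings. There the following classical criterion is
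enough (see \cite{ST} or \cite[7.4/5]{BLR}).

\begin{theorem}[N\'eron--Ogg--Shafarevich]\label{nos}
Let $R$ be a discrete valuation ring in which $\ell$ is invertible. An abelian variety over the fraction field of $R$ has good
reduction if and only if its $\ell$-adic Tate module is unramified.
\end{theorem}

Let $f:U\ra\wM_{g,n}$ be a morphism and $P\in S$ a point. Consider a morphism from the spectrum of a discrete valuation
ring to $S$ which takes the generic point into $U$ and the closed point to $P$. Then $f$ gives a curve over the generic point,
and the geometric closed fibre of its stable reduction is called a {\it limit curve at $P$}. This includes the limits along
curves through $P$ which are considered in \cite{B1}. By a projective morphism we mean a proper one with a relatively ample
line bundle.

\begin{theorem}\label{extension}
Let $S$ be a normal, irreducible, locally noetherian scheme over a field of characteristic zero, $U\subset S$ a non-empty open
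subscheme, and $f:U\ra\wM_{g,n}$ a morphism such that $\rho_U$ factors through $\pi_1(S)$. Then there are an integral scheme
$S'$ and a projective birational morphism $\sigma:S'\ra S$, with geometrically connected fibres, such that:
\begin{enumerate}
\item $\sigma$ is an isomorphism over $U$, and $f$ extends to $\ol{f}:S'\ra\wM_{g,n}$;
\item for every $P\in S$, the family defined by $\ol{f}$ is linear over $\sigma^{-1}(P)$;
\item $\sigma$ is an isomorphism over a neighbourhood of every point which has a linearly rigid limit curve.
\end{enumerate}
Moreover, $S'$ can be taken normal whenever $f$ extends to some normal integral scheme which is proper and birational over
$S$. This is always the case if $S$ is Nagata, for instance excellent or locally of finite type over a field.
\end{theorem}

Theorem~2.7 of \cite{B1} assumes that the whole homomorphism $\pi_1(U)\ra\pi_1(\wM_{g,n})$ factors through $\pi_1(S)$, which implies
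our hypothesis. It also asserts the normality of $S'$ without any proviso. Our proviso is clearly necessary for that conclusion, and
Remark~\ref{nagata} shows that it is not automatic.

\begin{proof}
Let $\Gamma\subset S\times\ol{M}$ be the closure of the graph of $U\ra\wt{M}$. All closures are given the reduced structure, and all
products are over $\Q$.

We first check that $\Gamma\subset S\times\wt{M}$. The local ring of a non-generic point $z\in\Gamma$ is dominated by a
discrete valuation ring $R$ of the function field of $S$ \cite[II, 7.1.7]{EGA}. The Galois action on the Tate module of the
generic Jacobian factors through $\pi_1(\spec R)\ra\pi_1(S)$, so this Jacobian has good reduction by Theorem~\ref{nos}.
After a finite extension of the field, the generic curve has a stable model. Its $\mathrm{Pic}^0$ is semi-abelian, hence equal to
the identity component of the N\'eron model \cite[9.4/1, 7.4/3]{BLR}, hence abelian. The closed fibre of the stable model is thus of compact type,
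which means that $z\in S\times\wt{M}$.

(i) By hypothesis, the $G$-torsor $f^*N$ over $U$ extends to a $G$-torsor $T$ over $S$. The group $G$ acts freely on $T\times N$,
which is finite over $S\times\wt{M}$. So the quotient
$$Y:=(T\times N)/G$$
is a scheme, finite over $S\times\wt{M}$. The second projection induces a morphism $Y\ra[N/G]=\wM_{g,n}$. The equivariant map
$T|_U=f^*N\ra N$ induces a section $U\ra Y$, whose composition with this morphism is $f$.

Let $S'$ be the closure of this section. If the normalization of $S'$ is finite over it, we replace $S'$ by its normalization. In either case
(i) holds, because a section of a separated morphism is a closed immersion and $U$ is normal. The scheme $S'$ is finite and birational over $\Gamma$,
so $\sigma$ is projective and birational. As $S$ is normal, $\sigma_*{\mathcal O}_{S'}={\mathcal O}_S$, and the fibres are
geometrically connected by Zariski's connectedness theorem.

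(ii) Let $K$ be an algebraic closure of the residue field of $P$, and let $F$ be the fibre of $\sigma$ over $\spec K$. Let $S^\nu$ be
the normalization of $S'$. Since $\pi_1(U)\ra\pi_1(S^\nu)$ is surjective, $\rho_{S^\nu}$ factors through $\pi_1(S)$. If $S'$ is
normal, it follows that $\rho_F$ is trivial, and Proposition~\ref{curve} gives (ii).

In general, let $B\ra F$ be a $K$-morphism from a smooth connected curve. The normalization of a noetherian domain has finite residue
field extensions \cite[(33.10)]{Na}. So, for some finite extension $L$ of $K(B)$, the morphism $\spec L\ra S'$ lifts to $S^\nu$. Its
composition with $\sigma$ factors through $\spec K$. Thus $\rho_B$ is trivial on the image of the absolute Galois group of $L$, which has
finite index in $\pi_1(B)$, and Proposition~\ref{curve} applies again.

(iii) By the valuative criterion of properness and the uniqueness of stable models, every limit curve at $P$ is the fibre over a geometric
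point of $F$. If one of them is linearly rigid, then so is the fibre over some $K$-point. By (ii) and the connectedness of $F$, the fibres
over all $K$-points of $F$ are then isomorphic. So the finite morphism $F\ra\wt{M}_K$ has a single point as its image, and $F$ is finite. The
proper morphism $\sigma$ is therefore finite over a neighbourhood of $P$. It is an isomorphism there, since it is birational and $S$ is normal.

It remains to see when our $S'$ is normal. By construction, this happens as soon as the normalization of $\Gamma$ is finite, which is true for
Nagata $S$. Suppose, more generally, that $f$ extends to a normal integral scheme $S''$, proper and birational over $S$. Then $S''$ maps
properly and birationally to $\Gamma$. The direct image of ${\mathcal O}_{S''}$ is coherent and is the integral closure of
${\mathcal O}_\Gamma$, so the normalization is again finite.
\end{proof}

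\begin{remark}\label{nagata}
Over an arbitrary normal noetherian base, a normal $S'$ need not exist. By a theorem of Heitmann \cite{He}, a complete noetherian local
ring of depth at least two, in which no non-zero integer is a zero divisor, is the completion of a noetherian local unique factorization
domain. Let $A$ be such a domain with completion $\C[[x,y,z]]/(z^2)$. It is normal, has dimension two and contains $\Q$. Choose a system of
parameters $a,b$ and put $I=(a,b)$. Let $S=\spec A$, let $U$ be the complement of the closed point, and let
$$f=[a:b]:U\ra{\mathbb P}^1_\Q=\wM_{0,4}.$$
Since $\pi_1({\mathbb P}^1_\Q)=\pi_1(\spec\Q)$, the homomorphism $f_*$ factors through $\pi_1(S)$.

Suppose that $f$ extends to a normal integral scheme $S''$, proper and birational over $S$. Then $I{\mathcal O}_{S''}$ is invertible.
Principal ideals of normal domains are integrally closed, so the ideal $J_r:=H^0(S'',I^r{\mathcal O}_{S''})$ of $A$ contains the integral
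closure $\ol{I^r}$. The module $\bigoplus J_r$ is finite over $\bigoplus I^r$ \cite[III, \S 3.3]{EGA}. Hence there is a $c$ with
$\ol{I^{r+c}}\subset J_{r+c}\subset I^r$ for all $r$. By Rees's criterion \cite[\S 9.1]{HS}, such inclusions for one ideal primary to the
maximal ideal force the completion of $A$ to be reduced. This is a contradiction.
\end{remark}

\end{document}
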